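\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\Suc}{\mathrm{S}}
\newcommand{\SNS}{\mathrm{S}^{\mathrm{NS}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}

\title{\bfseries Deterministic Broadcast Channel Coding:\\ Sharp Bounds on the Non-Signaling Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare unassisted and non-signaling assisted codes for one use of a deterministic broadcast channel. Fawzi and Ferm\'e bounded the ratio of their success probabilities and gave a $(1-e^{-1})^2$-approximation algorithm for the unassisted problem.

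We improve both results. If the two message sets of the unassisted code are smaller by large factors $D_1$ and $D_2$, we show that the worst-case ratio is $1-e^{-(1+o(1))D_1D_2}$. This exponent is optimal, including its leading constant; the earlier exponent was $\min(D_1,D_2)$. For equal message sets, we show that the ratio is always at least $\frac12$, which gives a $\frac12$-approximation algorithm, and that it can be as small as $\frac34(1-e^{-4/3})\approx0.5523$. The last constant is asymptotically exact for channels whose graph excludes a fixed biclique $K_{s,s}$ with $s\ge3$.
\end{abstract}

\section{Introduction}
A broadcast channel~\cite{Cover72} carries separate messages from one sender to two receivers. It is deterministic if both outputs are functions of the input. The capacity region of this class goes back to Marton and Pinsker~\cite{Marton77,Pinsker78}, and Qiu, Chen and Poor~\cite{QCP26} recently expressed it through the degrees of a bipartite graph.

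On the information-theoretic side, the effect of sharing a non-signaling box among the three parties is now understood. Fawzi and Ferm\'e~\cite{FF} showed that it does not enlarge the capacity region of a deterministic channel. Yao and Jafar showed that it can enlarge the region of other channels~\cite{YJ25}, and that the assisted region is always Sato's region~\cite{YJ26}.

On the one-shot and algorithmic side, less is known. For point-to-point channels, Barman and Fawzi~\cite{BF18} proved that the worst ratio of unassisted to assisted success probability is $1-e^{-1}$. For a deterministic broadcast channel $W$, write $\Suc$ and $\SNS$ for these two probabilities. The main theorem of~\cite{FF} (Theorem~5.8) states that for $\ell_1\le k_1$ and $\ell_2\le k_2$,
\begin{equation}\label{eq:old}
\Suc(W,\ell_1,\ell_2)\ge\Big(1-\frac{k_1^{k_1}e^{-k_1}}{k_1!}\Big)f_1f_2\,\SNS(W,k_1,k_2),
\qquad f_b:=1-\Big(1-\frac1{\ell_b}\Big)^{k_b}.
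\end{equation}
The same paper gives an approximation algorithm with ratio $(1-e^{-1})^2\approx0.3996$. We know of no later improvement of either bound.

Put $D_b:=k_b/\ell_b$. For large $\ell_1,\ell_2$, the product $f_1f_2$ falls short of $1$ by about $e^{-D_1}+e^{-D_2}$. This loss is unavoidable when outputs are binned independently, and similar terms appear in the sharp mutual covering bounds of Liu, Yassaee and Verd\'u~\cite{LYV}. Is it unavoidable for optimal codes? And when $\ell_b=k_b$, is the right constant $1-e^{-1}$, as it is for one receiver?

\paragraph{Contributions}
Both answers are negative. Our main result is that for every $\varepsilon>0$ and all large enough $D_1,D_2$,
\[
\Suc(W,\ell_1,\ell_2)\ge\big(1-e^{-(1-\varepsilon)D_1D_2}\big)\,\SNS(W,k_1,k_2),
\]
for every deterministic $W$; see Theorem~\ref{theo:exp} and Corollary~\ref{cor:exp}. The factor $1-\varepsilon$ cannot be replaced by any constant above $1$; see Theorem~\ref{theo:upper}.

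The closest earlier result is on complete partitions of graphs. Halld\'orsson, Kortsarz, Radhakrishnan and Sivasubramanian~\cite{HKRS07} round a degree-constrained subgraph to a partition in which all pairs of classes are adjacent, losing a factor of order $\sqrt{\log n}$ in the number of classes. That is a zero-error analogue of our bound, up to a constant factor in the exponent. We use the same kind of relaxation, and obtain the sharp constant, independent factors $D_1,D_2$, and errors that do not depend on the size of the channel.

For $\ell_b=k_b$, we prove $\Suc\ge\frac12\SNS$ and obtain a randomized $\frac12$-approximation algorithm; see Theorem~\ref{theo:half} and Corollary~\ref{cor:algo}. We also construct channels whose ratio tends to
\[
c_\star:=\tfrac34\big(1-e^{-4/3}\big)=0.5523\ldots<1-e^{-1},
\]
and show that $c_\star$ is the exact limit for $K_{s,s}$-free channels; see Theorem~\ref{theo:sparse} and Corollary~\ref{cor:exact}. We do not determine the constant for unrestricted channels, which lies in $[\frac12,c_\star]$.

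\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:NS} relates $\SNS$ to degree-constrained subgraphs and removes the first factor from~\eqref{eq:old}. Section~\ref{sec:exp} proves the main result. Section~\ref{sec:algo} treats equal message sets, and Section~\ref{sec:upper} gives the extremal channels.

\section{Preliminaries}\label{sec:prelim}
\subsection{Deterministic Broadcast Channels}
A deterministic broadcast channel is a map $W=(W_1,W_2):\mathcal X\to U\times V$ between finite sets. Its graph $G_W$ is the bipartite graph on $U\sqcup V$ whose edges are the pairs $W(x)$. Every bipartite graph with an edge arises in this way. We call $U$ the left side and $V$ the right side, and write $N(\cdot)$ for neighborhoods.

An \emph{$(\ell_1,\ell_2)$-coloring} is a pair of maps $U\to[\ell_1]$ and $V\to[\ell_2]$. It \emph{covers} $(i,j)$ if some edge joins left color $i$ to right color $j$. Its \emph{value} is the fraction of the $\ell_1\ell_2$ pairs that are covered. Viewing the two maps as decoders, $\Suc(W,\ell_1,\ell_2)$ is the largest value of a coloring of $G_W$~\cite[Proposition~5.5]{FF}. Deleting edges cannot increase the value, and adding isolated vertices does not change it.

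By~\cite[Proposition~4.3]{FF}, $\SNS(W,k_1,k_2)$ is the maximum of $\frac1{k_1k_2}\sum_xr_{x,W_1(x),W_2(x)}$ subject to
\begin{equation}\label{eq:LP}
\begin{gathered}
\sum_xr_{x,u,v}=1,\qquad\sum_xr^1_{x,u}=k_2,\qquad\sum_xr^2_{x,v}=k_1,\qquad\sum_xp_x=k_1k_2,\\
0\le r_{x,u,v}\le r^1_{x,u},\,r^2_{x,v}\le p_x,\qquad p_x-r^1_{x,u}-r^2_{x,v}+r_{x,u,v}\ge0 .
\end{gathered}
\end{equation}

\subsection{Probabilistic Tools}
\begin{proposition}[Finner's inequality~\cite{Finner92}]\label{prop:finner}
Let $g_1,\dots,g_n$ be nonnegative functions of a family of independent random variables. If each variable affects at most $k$ of the functions, then $\E\prod_jg_j\le\prod_j(\E g_j^k)^{1/k}$.
\end{proposition}

\begin{proposition}[Efron--Stein inequality, see~\cite{BLM13}]\label{prop:ES}
Let $F$ be a function of independent Bernoulli variables of parameter $\pi$. If flipping variable $u$ changes $F$ by at most $c_u$, then $\Var F\le\pi\sum_uc_u^2$.
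\end{proposition}

We also use the convex function $\psi(x):=\int_0^1e^{-\tau x}d\tau=(1-e^{-x})/x$. Note that $c_\star=\psi(4/3)$.

\section{Non-Signaling Assistance and Degree-Constrained Subgraphs}\label{sec:NS}
\begin{definition}
A bipartite graph is \emph{admissible} for $(k_1,k_2)$ if its left degrees are at most $k_2$, its right degrees are at most $k_1$, and it has at most $k_1k_2$ edges. Its \emph{mass} is its number of edges divided by $k_1k_2$. We write $\mu=\mu(W,k_1,k_2)$ for the largest mass of an admissible subgraph of $G_W$.
\end{definition}

Such a subgraph is found by a maximum flow computation. Connect a source to each $u\in U$ with capacity $k_2$, give each edge capacity $1$, connect each $v\in V$ to a sink with capacity $k_1$, and cap the total flow at $k_1k_2$.

\begin{proposition}\label{prop:mu}
We have $\big(1-\frac1{k_1}-\frac1{k_2}\big)\mu\le\SNS(W,k_1,k_2)\le\mu$.
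\end{proposition}
\begin{proof}
Given a solution of~\eqref{eq:LP}, put $w_{uv}:=\sum_{x:W(x)=(u,v)}r_{x,u,v}\le1$. Then
\[
\sum_vw_{uv}\le\sum_xr^1_{x,u}=k_2,\qquad\sum_uw_{uv}\le\sum_xr^2_{x,v}=k_1,\qquad\sum_{u,v}w_{uv}\le\sum_xp_x=k_1k_2 .
\]
So $w$ is a feasible flow, and the upper bound follows from integrality of flows.

For the lower bound, assume $\xi:=\frac1{k_1}+\frac1{k_2}<1$, and let $H$ be admissible of mass $\mu$. For each edge $u_0v_0$ of $H$, choose one input $x$ that produces it and set
\[
p_x=1-\xi,\quad r^1_{x,u}=p_x\ind_{u=u_0},\quad r^2_{x,v}=p_x\ind_{v=v_0},\quad r_{x,u,v}=p_x\ind_{u=u_0}\ind_{v=v_0}.
\]
Set the variables of the other inputs to zero. Introduce an extra symbol $*$ whose variables make the four equalities in~\eqref{eq:LP} hold. They satisfy
\[
0\le r_{*,u,v}\le1\le\xi k_2\le r^1_{*,u}\le k_2,\qquad1\le\xi k_1\le r^2_{*,v}\le k_1,\qquad p_*\ge\xi k_1k_2=k_1+k_2 .
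\]
Thus all the inequalities hold too. They are linear and homogeneous, so we may add the variables of $*$ to those of any real input. The resulting objective value is at least $(1-\xi)\mu$.
\end{proof}

The next proof uses H\"older's inequality in the manner of Kahn's bound on independent sets~\cite{Kahn01}.

\begin{proposition}\label{prop:indep}
With $f_1,f_2$ as in~\eqref{eq:old},
\[
\Suc(W,\ell_1,\ell_2)\ge1-(1-f_1f_2)^{\mu}\ge f_1f_2\,\SNS(W,k_1,k_2).
\]
\end{proposition}
\begin{proof}
Color the vertices of an admissible subgraph of mass $\mu$ independently and uniformly. Fix $(i,j)$ and let $T$ be the left class of color $i$. Given $T$, the pair is uncovered with probability $\prod_vg_v$, where $g_v=1-1/\ell_2$ if $v\in N(T)$ and $g_v=1$ otherwise. By concavity of $y\mapsto y^{\deg(v)/k_1}$,
\[
\E g_v^{k_2}=1-f_2+f_2(1-1/\ell_1)^{\deg(v)}\le(1-f_1f_2)^{\deg(v)/k_1}.
\]
Each left vertex affects at most $k_2$ of the $g_v$, so Proposition~\ref{prop:finner} gives $\E\prod_vg_v\le(1-f_1f_2)^\mu$. The second inequality follows from concavity in $\mu$ and Proposition~\ref{prop:mu}.
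\end{proof}

\begin{rk}
The second step of the proof of~\eqref{eq:old} in the arXiv text of~\cite{FF} treats the events $N(u)\cap\mathcal P_2^{i_2}\ne\emptyset$, $u\in U$, as independent. The inequality of that step fails for a star with one right vertex and $k_1k_2$ leaves when $\ell_2\ge3$. Proposition~\ref{prop:indep} shows that~\eqref{eq:old} is nevertheless true, and we do not rely on that step.
\end{rk}

\section{The Optimal Exponent for Smaller Message Sets}\label{sec:exp}
For $D\ge8$, let
\[
\eta(D):=\frac{1+4\ln(2\ln D)}{\ln D}+\frac{\sqrt{2\ln D}}{D^{1/4}},
\]
which tends to $0$ as $D\to\infty$.

\begin{theorem}\label{theo:exp}
Let $W$ be deterministic, $D_b=k_b/\ell_b$ and $\mu=\mu(W,k_1,k_2)$. If $D_1\ge8$, then
\[
1-\Suc(W,\ell_1,\ell_2)\le\exp\Big(-D_1D_2\Big(\mu-\frac1{D_2}-\eta(D_1)\Big)\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:exp}
For every $\varepsilon\in(0,1)$ there is a $D_0$ such that, for every deterministic $W$ and all $D_1,D_2\ge D_0$,
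\[
\Suc(W,\ell_1,\ell_2)\ge\big(1-e^{-(1-\varepsilon)D_1D_2}\big)\,\SNS(W,k_1,k_2).
\]
\end{corollary}
\begin{proof}
Take $D_0\ge8$ so large that $1/D_2+\eta(D_1)\le\varepsilon/2$ for all $D_1,D_2\ge D_0$, and $(2e^{-D_0})^{1-\varepsilon/2}\le\varepsilon/2$. If $\mu\ge1-\varepsilon/2$, apply Theorem~\ref{theo:exp}.

Otherwise, $1-f_1f_2\le2e^{-D_0}$. The concave function $x\mapsto1-(2e^{-D_0})^x$ is at least $x$ at $0$ and at $1-\varepsilon/2$, hence also at $\mu$. Propositions~\ref{prop:indep} and~\ref{prop:mu} then give $\Suc(W,\ell_1,\ell_2)\ge\mu\ge\SNS(W,k_1,k_2)$.
\end{proof}

Independent binning loses $e^{-D_1}$ or $e^{-D_2}$ because a color class can be atypically poor. We prevent this on the right by giving every class one vertex from each layer of the sorted degree sequence, a device familiar from assignment rounding~\cite{ST93}. On the left we use expurgation.

\begin{proof}[Proof of Theorem~\ref{theo:exp}]
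Work in an admissible subgraph with $M=\mu k_1k_2$ edges. We may assume $\mu D_2\ge1$, since the claim is trivial otherwise. The proof has four parts.
\begin{enumerate}
\item \emph{The right coloring.} Add isolated vertices so that $\ell_2$ divides $|V|$. Sort $V$ by decreasing degree and cut it into consecutive layers $V_1,\dots,V_n$ of size $\ell_2$. Color the layers by independent uniform bijections onto $[\ell_2]$. For $T\subseteq U$, put $q_j(T):=|V_j\setminus N(T)|/\ell_2$. A given right color has no neighbor in $T$ with probability exactly
\[
Q(T):=\prod_jq_j(T).
\]
Call $T$ \emph{good} if $Q(T)$ is at most the bound in the theorem. Supersets of good sets are good, so it suffices to find $\ell_1$ disjoint good sets.

\item \emph{A random left class.} Put $\delta:=1/\ln D_1<\frac12$ and $\ell':=\lfloor\ell_1/(1-\delta)\rfloor$. Let $T$ contain each left vertex independently with probability $\pi:=1/\ell'$, so that $(1-\delta)/\ell_1\le\pi\le1/\ell_1$. Let $d_j$ be the least degree in $V_j$, and define
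\[
x_j:=\pi d_j,\qquad Y_j:=e^{x_j}q_j(T).
\]
Then $\E Y_j\le e^{x_j}(1-\pi)^{d_j}\le1$. Since $d_j$ bounds all the degrees in $V_{j+1}$, we have $M-\ell_2k_1\le\ell_2\sum_jd_j\le M$. Therefore
\begin{equation}\label{eq:sumx}
D_1D_2\Big(\mu-\frac1{D_2}-\delta\Big)\le(1-\delta)D_1(\mu D_2-1)\le\sum_jx_j\le D_1D_2 .
\end{equation}

\item \emph{The class is good with probability at least $1-\delta$.} Call layer $j$ heavy if $x_j\ge\frac14\ln D_1$, and light otherwise. By~\eqref{eq:sumx}, there are $h\le4D_1D_2/\ln D_1$ heavy layers. By Markov's inequality, with probability at least $1-\delta/2$ the average of their $Y_j$ is at most $2/\delta$. The inequality of arithmetic and geometric means then gives
\begin{equation}\label{eq:heavy}
\prod_{j\text{ heavy}}Y_j\le(2/\delta)^h\le\exp\Big(D_1D_2\frac{4\ln(2\ln D_1)}{\ln D_1}\Big).
\end{equation}
For the light layers, put $F:=\sum_{j\text{ light}}(Y_j-1)$, so that $\E F\le0$. Adding a vertex $u$ to $T$ changes $F$ by at most $D_1^{1/4}\deg(u)/\ell_2$. Proposition~\ref{prop:ES} gives
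\[
\Var F\le\pi D_1^{1/2}\,\frac{k_2M}{\ell_2^2}\le D_1^{3/2}D_2^2 .
\]
By Chebyshev's inequality and $y\le e^{y-1}$, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:light}
\prod_{j\text{ light}}Y_j\le e^F\le\exp\Big(D_1D_2\frac{\sqrt{2\ln D_1}}{D_1^{1/4}}\Big).
\end{equation}
As $Q(T)=e^{-\sum_jx_j}\prod_jY_j$, the bounds~\eqref{eq:sumx}--\eqref{eq:light} together show that $T$ is good.

\item \emph{Expurgation.} Color $U$ independently and uniformly with $\ell'$ colors. Each class is distributed as $T$, so the expected number of good classes is at least $(1-\delta)\ell'>\ell_1-1$. Some outcome therefore has at least $\ell_1$ good classes.\qedhere
\end{enumerate}
\end{proof}

\begin{rk}
The number of uncovered pairs is an integer. Hence Theorem~\ref{theo:exp} yields a zero-error code as soon as $D_1D_2(\mu-1/D_2-\eta(D_1))>\ln(\ell_1\ell_2)$.
\end{rk}

\section{Approximation Algorithm for Deterministic Broadcast Channel Coding}\label{sec:algo}
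We now take $\ell_b=k_b$.

\begin{theorem}\label{theo:half}
For every deterministic $W$ and all $k_1,k_2$,
\[
\Suc(W,k_1,k_2)\ge\tfrac12\mu\ge\tfrac12\SNS(W,k_1,k_2).
\]
\end{theorem}

\begin{corollary}\label{cor:algo}
A randomized polynomial-time algorithm finds a code for $W$ whose expected success probability is at least $\frac12\Suc(W,k_1,k_2)$.
\end{corollary}
\begin{proof}
We may assume $k_1\le|U|$ and $k_2\le|V|$, as further colors do not help to cover more pairs. The proof of Theorem~\ref{theo:half} uses one maximum flow and then samples a coloring of expected value at least $\mu/2$. Finally, $\Suc\le\SNS\le\mu$.
\end{proof}

\begin{theorem}\label{theo:sparse}
For all $s\ge2$ and $\varepsilon>0$ there is a $k_0$ such that, if $G_W$ contains no $K_{s,s}$ and $k_1,k_2\ge k_0$, then
\[
\Suc(W,k_1,k_2)\ge(c_\star-\varepsilon)\,\SNS(W,k_1,k_2).
\]
\end{theorem}

In both proofs we may work with an admissible graph $H$ of mass greater than $\frac12$. Indeed, replace a graph of mass $\mu>0$ by $\lfloor1/\mu\rfloor$ disjoint copies of it. The union is admissible, and it is $K_{s,s}$-free if the graph was. If a coloring of the union covers $c$ pairs per edge, then its restriction to a uniformly random copy covers at least $c$ pairs per edge on average.

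The \emph{size} of a left vertex is $\deg(u)/k_2$, and that of a right vertex is $\deg(v)/k_1$. All sizes lie in $[0,1]$.

\subsection{Seeded Colorings}
Choose disjoint, possibly empty, sets $R_1,\dots,R_{k_1}\subseteq U$ and $C_1,\dots,C_{k_2}\subseteq V$, called \emph{seeds}. Give $R_i$ color $i$ and $C_j$ color $j$. The remaining vertices are \emph{free}, and form sets $U'$ and $V'$. Choose nonnegative numbers $(y_i)$ and $(x_j)$, each family having average $1$. Independently, give each $u\in U'$ color $i$ with probability $y_i/k_1$, and each $v\in V'$ color $j$ with probability $x_j/k_2$.

Let $t$ be the mass of the graph induced on $U'\sqcup V'$, and define
\[
A_i:=\frac{|N(R_i)\cap V'|}{k_2},\qquad B_j:=\frac{|N(C_j)\cap U'|}{k_1},\qquad\lambda_{ij}:=A_ix_j+B_jy_i+tx_jy_i .
\]
For free vertices, put $r_u:=|N(u)\cap V'|/k_2$ and $r_v:=|N(v)\cap U'|/k_1$.

\begin{proposition}\label{prop:seed}
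Let $L\ge\frac23$ and $\gamma\ge\frac16$ satisfy $\psi(D)\ge L-\gamma D$ for all $D\ge0$. Put $\kappa:=1+(L-\frac12)/\gamma$. Then $(i,j)$ is covered with probability at least $L\lambda_{ij}-\gamma(\lambda_{ij}^2+\Delta_{ij})$, where
\[
\Delta_{ij}:=x_jy_i\Big[\frac1{k_1}\sum_{u\in U'}r_u\big(x_jr_u+\kappa\ind_{u\in N(C_j)}\big)+\frac1{k_2}\sum_{v\in V'}r_v\big(y_ir_v+\kappa\ind_{v\in N(R_i)}\big)\Big].
\]
\end{proposition}

The proof combines size-biasing with a Jensen-type bound, a combination also used for one-shot coding in~\cite{YAG13}.

\begin{proof}
Put $p=y_i/k_1$, $q=x_j/k_2$ and $\lambda=\lambda_{ij}$. Let $F$ be the graph induced on the free vertices, and let $K$ be the set of free vertices adjacent to $R_i\cup C_j$. Take independent Poisson variables $n_u$ of mean $p$ for $u\in U'$, and $n_v$ of mean $q$ for $v\in V'$. Define
\[
Z:=\sum_{w\in K}n_w+\sum_{uv\in F}n_un_v ,
\]
so that $\E Z=\lambda$. Since $\Pr(n_u\ge1)\le p$ and $\Pr(n_v\ge1)\le q$, the pair is covered with probability at least $\Pr(Z>0)$.

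Consider any $Y=\sum_ua_un_u+\sum_vb_vn_v+\sum_{uv\in F}n_un_v$ with nonnegative integer coefficients. We claim that
\begin{equation}\label{eq:thin}
\E(1-\tau)^Y\ge e^{-\tau\E Y}\qquad(0\le\tau\le1).
\end{equation}
For an integer $d\ge0$, we have $\E(1-\tau)^{dn_v}=e^{-q(1-(1-\tau)^d)}\ge e^{-\tau qd}$. Averaging over the right variables thus leaves at least
\[
e^{-\tau q\sum_vb_v}\prod_u\rho_u^{n_u},\qquad\rho_u:=(1-\tau)^{a_u}e^{-\tau q\deg_F(u)} .
\]
Now $\E\rho_u^{n_u}=e^{-p(1-\rho_u)}$ and $1-\rho_u\le\tau(a_u+q\deg_F(u))$, which proves~\eqref{eq:thin}. It follows that for $c\in\{0,1,2\}$,
\begin{equation}\label{eq:inv}
\E\frac1{1+c+Y}\ge\int_0^1(1-\tau)^ce^{-\tau\E Y}d\tau\ge L-\gamma\,\E Y-c\big(L-\tfrac12\big).
\end{equation}
For $c=0$, the last step is the hypothesis. For $c=1$ and $c=2$, the integral is at least $\frac12-\frac16\E Y$ and $\frac13-\frac1{12}\E Y$ respectively, which suffices.

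Write $\Pr(Z>0)=\E[Zg]$ with $g=\ind_{Z>0}/Z$, and expand the first factor $Z$. We use the Poisson identity $\E[n_wg(n)]=\E[n_w]\,\E[g(n+e_w)]$, where $e_w$ adds one to coordinate $w$.
\begin{itemize}
\item A vertex $u\in K\cap U'$ contributes $p\,\E\frac1{1+Y}$ with $\E Y=\lambda+q\deg_F(u)$. Right vertices are symmetric.
\item An edge $uv\in F$ contributes $pq\,\E\frac1{1+c+Y}$ with $c=\ind_{u\in K}+\ind_{v\in K}$ and $\E Y=\lambda+q\deg_F(u)+p\deg_F(v)$.
\end{itemize}
Summing~\eqref{eq:inv} over all these terms gives
\[
\Pr(Z>0)\ge L\lambda-\gamma\lambda^2-\gamma pq\sum_{uv\in F}\big(q\deg_F(u)+p\deg_F(v)+\kappa\ind_{u\in K}+\kappa\ind_{v\in K}\big).
\]
The last term equals $\gamma\Delta_{ij}$.
\end{proof}

In the rest of this section, expectations and variances are over independent uniform colors $i$ and $j$. We write $\alpha:=\E A$ and $\beta:=\E B$, so that $\E\lambda=\alpha+\beta+t$.

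\subsection{General Channels}
\begin{proof}[Proof of Theorem~\ref{theo:half}]
Let $H$ have mass $m\in(\frac12,1]$, adding isolated vertices if necessary. Take the $k_1$ largest left vertices and the $k_2$ largest right vertices as singleton seeds, and set $x_j=y_i=1$. The tangent to $\psi$ at $1.475$ has intercept $0.8169\ldots$ and slope $-0.1993\ldots$. So Proposition~\ref{prop:seed} applies with $L=0.816$, $\gamma=0.2$ and $\kappa=2.58$.

Let $I_{ij}$ indicate that the seeds $R_i$ and $C_j$ are adjacent. Put $z_i=\E_jI_{ij}$, $z'_j=\E_iI_{ij}$ and $z=\E I$. The seeds have sizes $a_i=A_i+z_i$ and $b_j=B_j+z'_j$, and $m=\alpha+\beta+t+z$.

If $I_{ij}=1$, the pair is surely covered. For these pairs we use
\[
1\ge L(\lambda+1)-\gamma(\lambda^2+2\lambda+0.2),
\]
which holds because $0.2\lambda^2-0.416\lambda+0.224$ has negative discriminant. The expected value of the coloring is therefore at least
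\begin{equation}\label{eq:val}
Lm-\gamma\big(\E\lambda^2+2\E[I\lambda]+0.2z+\E\Delta\big).
\end{equation}

Expanding $\Var(A_i+z_i)$ gives $\Var A+2\E[z_iA_i]\le\Var a+2z\alpha$, and likewise on the right. Since $\lambda=A+B+t$, we obtain
\begin{equation}\label{eq:second}
\E\lambda^2+2\E[I\lambda]\le(m-z)^2+2z(m-z)+\Var a+\Var b=m^2-z^2+\Var a+\Var b .
\end{equation}

Let $P=\E a$ and $\theta=\min_ia_i$. As $a_i\in[\theta,1]$, we have $\Var a\le(1-P)(P-\theta)$. A free left vertex has size $r_u+s_u\le\theta$, where $s_u:=\E_j\ind_{u\in N(C_j)}$, and these sizes sum to at most $k_1(1-P)$. Another discriminant check gives $r^2+2.58rs\le1.06(r+s)^2$. Hence the left part of $\E\Delta$ is
\[
\frac1{k_1}\sum_{u\in U'}(r_u^2+2.58r_us_u)\le1.06\,\theta(1-P).
\]
Its sum with $\Var a$ is at most $1.06P(1-P)\le0.265$, and the same holds on the right.

Finally, $0.2z-z^2\le0.01$. By~\eqref{eq:second}, the quantity~\eqref{eq:val} is at least
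\[
0.816m-0.2(m^2+0.54)=\frac m2+0.2\Big(m-\frac12\Big)(1.08-m)\ge\frac m2 .\qedhere
\]
\end{proof}

\subsection{Channels Without Large Bicliques}
Here we pack several large vertices into each seed, and steer the free vertices toward colors with light seeds.

\begin{proof}[Proof of Theorem~\ref{theo:sparse}]
Let $\varepsilon<\frac12$ and let $H$ have mass $m_0>\frac12$. It suffices to find a coloring of value $c_\star m_0-O(\varepsilon)$, with an absolute implied constant. We apply Proposition~\ref{prop:seed} with the tangent at $\frac43$. For this tangent, $L=0.841\ldots$, $\gamma=0.216\ldots$ and $L-\frac43\gamma=c_\star$. The proof has three parts.
\begin{enumerate}
\item \emph{Choosing the seeds.} At most $k_1/\varepsilon^2$ left vertices and $k_2/\varepsilon^2$ right vertices have size above $\varepsilon^2$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, a $K_{s,s}$-free graph with sides $n_1,n_2$ has $o(n_1n_2)$ edges as $n_1,n_2\to\infty$. So for large $k_0$, the edges among these vertices have mass at most $\varepsilon$. Delete those edges and recompute the sizes. Call a vertex \emph{large} if its size exceeds $\varepsilon$. Every neighbor of a large vertex now has size at most $\varepsilon^2$.

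Start with empty seeds and process the large left vertices in decreasing order of size. Say that $R_i$ has room for a vertex $u$ of size $a$ if $A_i+a\le1$. If fewer than $\varepsilon k_1$ seeds have room, stop and call the left side \emph{stuck}. Otherwise, since
\[
\sum_i|N(u)\cap N(R_i)|\le\varepsilon^2k_1\deg(u),
\]
some seed with room has $|N(u)\cap N(R_i)|\le\varepsilon\deg(u)$. Add $u$ to that seed. Do the same on the right.

No two seeds are adjacent, and the overlaps lose mass at most $\varepsilon$. Thus $A_i,B_j\in[0,1]$, and $m:=\alpha+\beta+t$ lies in $[m_0-2\varepsilon,1]$. By Proposition~\ref{prop:seed}, it remains to choose $x,y$ such that
\begin{equation}\label{eq:goal}
\E\lambda^2+\E\Delta\le\tfrac43m+O(\varepsilon).
\end{equation}
We will have $x_j,y_i\le\frac43$. Neighbors of seeds have size at most $\varepsilon^2$, so the terms of $\Delta$ containing $\kappa$ are $O(\varepsilon^2)$.

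\item \emph{One side is stuck.} Say the left side is stuck at a vertex of size $a$, and put $\theta:=\max(a,1-a)\ge\frac12$. A seed without room is nonempty, so it has $A_i\ge\theta$. Hence $\alpha\ge(1-\varepsilon)/2$ and
\[
\Var A=(1-\alpha)(\alpha-\theta)-\E[(1-A)(A-\theta)]\le(1-\alpha)(\alpha-\theta)+\varepsilon .
\]
Free left vertices have size at most $\theta$, so $\frac1{k_1}\sum_ur_u^2\le\theta t$. Moreover $\frac1{k_2}\sum_vr_v^2\le\varepsilon$. Indeed, either all $r_v\le\varepsilon$, or the right side is stuck too and $t\le1-\alpha-\beta\le\varepsilon$.

Take $x_j=y_i=1$. Up to $O(\varepsilon)$, the left side of~\eqref{eq:goal} is at most
\begin{align*}
m^2+(1-\alpha)(\alpha-\theta)+\beta(1-\beta)+\theta t
&=m^2+\alpha(1-\alpha)+\beta(1-\theta-\beta)-\theta(1-m)\\
&\le m^2+\tfrac14+\tfrac1{16}-\tfrac12(1-m).
\end{align*}
This convex function of $m$ is below $\frac43m$ at $0$ and at $1$, which proves~\eqref{eq:goal}.

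\item \emph{Neither side is stuck.} All free vertices have size at most $\varepsilon$, so $\Delta=O(\varepsilon)$. Put $\sigma:=\alpha+\beta$. If $\sigma=0$, take $x_j=y_i=1$, so that $\lambda=m$. Otherwise define
\[
\Lambda:=\frac{\sigma}{\sigma-\alpha\beta},\qquad x_j:=\Lambda\Big(1-\frac\alpha\sigma B_j\Big),\qquad y_i:=\Lambda\Big(1-\frac\beta\sigma A_i\Big).
\]
Then $1\le\Lambda\le\frac4{4-\sigma}\le\frac43$. Both families lie in $[0,\Lambda]$ and have average $1$, and
\[
\lambda=\Lambda(A+B-AB)+txy .
\]
Since $\lambda^2$ is convex in $A$ and in $B$ separately, $\E\lambda^2$ can only increase if we replace $A,B$ by independent Bernoulli variables of means $\alpha,\beta$. After this replacement, $A+B-AB=1$ except on an event of probability $1-\sigma/\Lambda$. On that event it is $0$ and $x=y=\Lambda$. Using $\E x^2,\E y^2\le\Lambda$, we get
\[
\E\lambda^2\le g(t):=\Lambda\sigma+2t\Lambda(1-\Lambda^2+\Lambda\sigma)+t^2\Lambda^2 .
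\]
We need $g(t)\le\frac43(\sigma+t)$ on $[0,1-\sigma]$. By convexity it is enough to check the endpoints, and $t=0$ is clear.

For $t=1-\sigma$, write $\Lambda=\frac43-d$ with $d\in[0,\frac13]$, and put $\tau=t\Lambda$. The bound $\Lambda\le\frac4{3+t}$ says that $\tau\le3d$. Therefore
\begin{align*}
g(t)-\tfrac43&=-d+\tfrac19\tau+\big(\tfrac{10}3d-2d^2\big)\tau-\tau^2\\
&\le-\tfrac23d+\big(\tfrac53d-d^2\big)^2=d\Big(d\big(\tfrac53-d\big)^2-\tfrac23\Big)\le0 .
\end{align*}
The last step holds because $d(\frac53-d)^2$ increases on $[0,\frac13]$ up to $\frac{16}{27}$.\qedhere
\end{enumerate}
\end{proof}

\section{Optimality of the Bounds}\label{sec:upper}
\begin{theorem}\label{theo:upper}
\leavevmode
\begin{enumerate}
\item For all positive integers $D_1,D_2$, there are deterministic channels $W_\ell$ such that, as $\ell\to\infty$,
\[
\SNS(W_\ell,D_1\ell,D_2\ell)\to1\qquad\text{and}\qquad\Suc(W_\ell,\ell,\ell)\le1-e^{-D_1D_2}+o(1).
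\]
\item There are deterministic channels $W_\ell$ with $K_{3,3}$-free graphs such that, as $\ell\to\infty$,
\[
\SNS(W_\ell,\ell,\ell)\to1\qquad\text{and}\qquad\Suc(W_\ell,\ell,\ell)\le c_\star+o(1).
\]
\end{enumerate}
\end{theorem}

The first part shows that the exponent in Corollary~\ref{cor:exp} is optimal. The second part and Theorem~\ref{theo:sparse} give the following.

\begin{corollary}\label{cor:exact}
Fix $s\ge3$. The infimum of $\Suc(W,k,k)/\SNS(W,k,k)$ over deterministic channels with $K_{s,s}$-free graphs tends to $c_\star$ as $k\to\infty$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
Consider a random bipartite graph on $\nu=o(\ell^2/\ln\ell)$ vertices, with independent edges of probabilities at most $p=o(1)$. For a fixed $(\ell,\ell)$-coloring, let $\omega_{ij}$ be the expected number of edges between colors $i$ and $j$. The pairs are covered independently, with probabilities at most
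\[
1-e^{-\omega_{ij}/(1-p)}\le\frac{1-e^{-\omega_{ij}}}{1-p}.
\]
By Hoeffding's inequality, the value exceeds its mean by $\zeta$ with probability at most $e^{-2\zeta^2\ell^2}$. There are at most $\ell^\nu=e^{o(\ell^2)}$ colorings. So, with probability tending to $1$, every coloring has value at most
\begin{equation}\label{eq:rand}
\frac1{\ell^2}\sum_{i,j}\big(1-e^{-\omega_{ij}}\big)+o(1).
\end{equation}
\begin{enumerate}
\item Take $n=\lceil\ell^{3/2}\rceil$ vertices on each side and edge probability $p=D_1D_2\ell^2/n^2$. Then $\sum\omega_{ij}=D_1D_2\ell^2$, so by concavity~\eqref{eq:rand} is at most $1-e^{-D_1D_2}+o(1)$. With probability tending to $1$, there are $(1+o(1))D_1D_2\ell^2$ edges and all degrees are at most $\ell$, their mean being $O(\sqrt\ell)$. Thus $\mu\to1$, and Proposition~\ref{prop:mu} gives $\SNS\to1$.

\item On each side, take $\lfloor\ell/2\rfloor$ \emph{hubs} and $n=\lceil\ell^2/\ln^2\ell\rceil$ other vertices. Join each hub to each non-hub of the opposite side with probability $p=\ell/n$, and add no other edges. In any coloring, at least half of the colors on each side contain no hub. So $\omega_{ij}=0$ for at least a quarter of the pairs. Since $\sum\omega_{ij}\le\ell^2$, concavity bounds~\eqref{eq:rand} by $\frac34(1-e^{-4/3})+o(1)$.

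The degree of a hub has mean $\ell$ and variance at most $\ell$. The expected number of copies of $K_{3,3}$ is at most $2\ell^3n^3p^9=O(\ln^{12}\ell)$. Delete one edge from each copy, and trim every hub to degree at most $\ell$. With probability tending to $1$, this leaves $(1-o(1))\ell^2$ edges. The remaining graph is $K_{3,3}$-free and admissible for $(\ell,\ell)$. Proposition~\ref{prop:mu} again gives $\SNS\to1$.\qedhere
\end{enumerate}
\end{proof}

\section{Conclusion}
For deterministic broadcast channels, we have found the exact exponent, $D_1D_2$, at which the non-signaling advantage disappears when the message sets shrink. For equal message sets, we have raised the guaranteed ratio and the approximation factor to $\frac12$. We have also shown that no rounding of the non-signaling program can guarantee more than a fraction $c_\star$ of its value, and that $c_\star$ is asymptotically attained when a fixed biclique is excluded.

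We conjecture that $\Suc\ge c_\star\SNS$ for all deterministic channels, but we have not proved it. Our argument for $c_\star$ does not handle dense subgraphs whose degrees are comparable to $k_1$ and $k_2$ on both sides. It also remains open whether the slowly vanishing term $\eta(D_1)$ in Theorem~\ref{theo:exp} can be replaced by $O(1/D_1)$, and what the best polynomial-time approximation ratio is.

\end{document}
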